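\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\ev}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\bp}{bp}

\title{Tight bounds on instability in the roommates problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

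\maketitle

\begin{abstract}
Two agents block a matching if each prefers the other to their assigned partner. Gale and Shapley observed that blocking pairs can be unavoidable in the roommates problem. We determine, up to a constant factor, how many are unavoidable in the worst case. Every instance with $n$ agents has a matching with at most $n\ln n$ blocking pairs, which can be found in polynomial time, and there are instances in which every matching has $\Omega(n\log n)$ blocking pairs. The best published bounds that we know of were quadratic and linear, respectively. Our main tool is a version of Edmonds' weighted matching algorithm for ordinal preferences. It also shows that every instance has a lottery over matchings in which each agent lies in $\cO(\log n)$ blocking pairs in expectation, whereas a single matching may have to place some agent in $\floor{(n-1)/2}$ of them.
\end{abstract}

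\section{Introduction}

In 1962, Gale and Shapley \cite{GS62} considered the following problem.
\begin{quote}
Some students are to share rooms in pairs, and each of them ranks all the others. Can they be paired so that no two students would both rather share with each other than with their roommates?
\end{quote}
Such a pairing is called \emph{stable}. Gale and Shapley proved that stable pairings always exist in the bipartite version of this problem, now known as the stable marriage problem, and they gave an example with four students to show that this fails in general. Irving \cite{Irv85} later found an efficient algorithm that decides whether a stable pairing exists, and Tan \cite{Tan91} showed that the only obstructions are certain odd cycles of preferences. These obstructions are common: Chin and Michelen \cite{CM26} recently proved that a large random instance typically has no stable pairing.

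Nevertheless, the students have to be housed, and so we should ask for a pairing that is as stable as possible. The standard measure of instability is the number of pairs who would like to deviate \cite{ABM06,EH08}. How large can this number be forced to be?

\subsection{Almost stable matchings}

An \emph{instance} is a simple graph $G=(V,E)$ in which every vertex ranks its neighbours in a strict order\footnote{Our upper bounds also hold if ties are allowed and blocking requires strict preferences, since we may break the ties arbitrarily.}. Every vertex prefers each of its neighbours to being unmatched. An edge $uv$ is a \emph{blocking pair} of a matching $M$ if each of $u$ and $v$ prefers the other to its situation in $M$. We write $\bp(M)$ for the number of blocking pairs of $M$, and $\bp_v(M)$ for the number of those that contain $v$.

Abraham, Bir\'o, and Manlove \cite{ABM06} studied the problem of minimising $\bp(M)$, and proved that it is NP-hard even to approximate the minimum within a factor of $n^{1/2-\varepsilon}$. The complexity of this problem has since received a lot of attention, see for example \cite{BMM12,CHSY18}. Much less is known about how large the minimum can be. If an instance with $n$ vertices and maximum degree $\Delta$ contains $t$ of Tan's odd cycles, then the minimum lies between $t/2$ and $t(\Delta-1)$ \cite{ABM06,BMM12}. These cycles are disjoint and there can be $\floor{n/3}$ of them, so the worst case lies between $\Omega(n)$ and $\cO(n\Delta)$. For complete graphs, this is a gap between linear and quadratic, and we know of no published improvement on the order of either bound\footnote{For a different measure of instability, namely the number of ranks that both members of a pair can gain by deviating, the worst case was determined very recently. See Hegarty \cite{Heg26} and the work discussed there.}. Our main results close this gap.

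\begin{theorem}\label{thm:upper}
Every instance with $n$ vertices and maximum degree $\Delta$ has a matching $M$ with $\bp(M)\le n\ln(\Delta+1)$. Such a matching can be found in polynomial time.
\end{theorem}

The logarithm is necessary, for the whole range of $\Delta$.

\begin{theorem}\label{thm:lower}
For all $2\le\Delta<n$, there is an instance with $n$ vertices and maximum degree at most $\Delta$ in which every matching $M$ satisfies $\bp(M)\ge n\ln(\Delta+1)/450$.
\end{theorem}

In particular, the answer is $\Theta(n\log n)$ in the original setting of Gale and Shapley, where $G$ is complete, $n$ is even, and the matching has to be perfect. Indeed, pairing up unmatched vertices creates no blocking pairs, and appending all missing vertices to the bottom of every list cannot decrease the minimum number of blocking pairs.

Flor\'een, Kaski, Polishchuk, and Suomela \cite{FKPS08} call a matching \emph{$\varepsilon$-stable} if $\bp(M)\le\varepsilon\abs{M}$, and they note that non-bipartite instances can force $\varepsilon\ge1$. The matching that we construct for Theorem~\ref{thm:upper} is $3\ln(\Delta+1)$-stable, so the best value of $\varepsilon$ that can be guaranteed is $\Theta(\log\Delta)$.

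\subsection{Sharing instability fairly}

A matching with few blocking pairs may still treat some vertex very badly. For this reason, Glitzner and Manlove \cite{GM26} proposed to minimise $\max_v\bp_v(M)$ instead, and they constructed instances on $n=3^k$ vertices in which the minimum is $\log_3 n$. A simple example shows that the worst case is exponentially larger.

\begin{proposition}\label{prop:minimax}
Every instance with maximum degree $\Delta$ has a matching $M$ with $\bp_v(M)\le\floor{\Delta/2}$ for all $v$. For every $\Delta$, there is an instance on $K_{\Delta+1}$ for which this is best possible.
\end{proposition}

If we may choose the matching by a lottery, however, then every vertex can be given a logarithmic guarantee. This guarantee depends only on the length of its own list.

\begin{theorem}\label{thm:lottery}
Every instance has a random matching $M$ such that $\ev(\bp_v(M))\le3\log_2(2d(v))$ for every vertex $v$ of degree $d(v)\ge1$.
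\end{theorem}

There is also a deterministic way of sharing the burden, in which only one of the two members of a blocking pair is asked to give it up.

\begin{theorem}\label{thm:delete}
In every instance with $n$ vertices, each vertex can delete at most $\log_2 n$ of its incident edges so that the remaining instance has a stable matching.
\end{theorem}

By Theorem~\ref{thm:lower} and averaging, both Theorem~\ref{thm:lottery} and Theorem~\ref{thm:delete} are tight up to a constant factor.

\subsection{Proof techniques}

In the algorithm of Gale and Shapley, an unmatched vertex proposes to its neighbours in order until one accepts, which may leave another vertex unmatched. We can think of this as a defect that moves through the graph. Tan and Hsueh \cite{TH95} showed that in a non-bipartite graph, the defect either disappears or becomes trapped in an odd cycle. We can release it by letting one vertex of the cycle propose further down its list, at the cost of some blocking pairs inside the cycle. The difficulty is that the defect may be trapped again and again.

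To control this, we keep track of a whole tree of positions to which the defect can be moved, and we shrink the odd cycles that we find. The steps of growing, shrinking and expanding, and the use of one variable for each shrunken set, are taken from Edmonds' matching algorithms \cite{Edm65a,Edm65b}. His adjustment of the variables relies on numerical edge weights, and we replace it by an exchange argument that only uses the rankings. The outcome is our key lemma, Lemma~\ref{lem:key}, which says the following.
\begin{quote}
There are a matching and a nested family of vertex sets, each with one distinguished vertex, such that every blocking pair joins the distinguished vertex of some set to another vertex of that set. Moreover, we may prescribe any rule for selecting the distinguished vertices.
\end{quote}
We prove this in Section~\ref{sec:upper}. If each set inherits its distinguished vertex from its largest part, as in the heavy path decomposition of Sleator and Tarjan \cite{ST83}, then at most $n/s$ vertices are distinguished in a set of size at least $s$. Summing over $s$ gives Theorem~\ref{thm:upper}. In Section~\ref{sec:fair}, we combine a different rule with the minimax theorem to prove Theorems~\ref{thm:lottery} and~\ref{thm:delete}. Section~\ref{sec:lower} contains the lower bounds, and we conclude with open problems in Section~\ref{sec:open}.

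Throughout, $r_v(u)\in\{1,\dots,d(v)\}$ denotes the position of $u$ in the list of $v$, where position $1$ is the best.

\section{Matchings with few blocking pairs}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. We first describe the structure that will contain all blocking pairs.

\begin{definition}
A \emph{hierarchy} is a family $\cB$ of non-empty subsets of $V$ that contains all singletons and in which any two sets are nested or disjoint, together with a \emph{port} $p(B)\in B$ for each $B\in\cB$. The maximal sets of $\cB$ are its \emph{nodes}. The \emph{children} of $B\in\cB$ are the maximal sets of $\cB$ properly contained in $B$. The \emph{star} of $B$ is the set of all edges of $G$ between $p(B)$ and $B\setminus\{p(B)\}$.
\end{definition}

The nodes partition $V$, and the children of a set $B$ with $\abs{B}>1$ partition $B$. A \emph{port rule} is a procedure that receives a set $B$ with $\abs B>1$, its children, and their ports, and returns a vertex of $B$. A hierarchy \emph{follows} the rule if the port of each such set is the vertex returned by the rule.

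\begin{lemma}\label{lem:key}
For every instance and every port rule, there are a matching $M$ and a hierarchy $\cB$ following the rule such that
\begin{enumerate}[(a)]
\item every blocking pair of $M$ lies in the star of some $B\in\cB$, and
\item every node $B$ contains exactly $(\abs B-1)/2$ edges of $M$.
\end{enumerate}
If the rule can be evaluated in polynomial time, then $M$ and $\cB$ can be found in polynomial time.
\end{lemma}

Before proving this, we deduce the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:key} with the rule that returns the port of a largest child. The sets of $\cB$ with a given port $v$ form a chain. Let $b(v)$ be the size of the largest one. Their stars together contain at most $\min\{\Delta,b(v)-1\}$ edges, and so
\[
\bp(M)\le\sum_{v\in V}\min\{\Delta,b(v)-1\}=\sum_{s=2}^{\Delta+1}\abs{\{v\in V:b(v)\ge s\}}.
\]
Fix $s\ge2$. For each $v$ with $b(v)\ge s$, let $B_v$ be the smallest set with port $v$ and size at least $s$. A largest child of $B_v$ also has port $v$, and therefore has size less than $s$. It follows that every set of $\cB$ properly contained in $B_v$ has size less than $s$. Hence, the sets $B_v$, which are distinct because their ports are, must be pairwise disjoint.

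Let $n'\le n$ be the total size of all nodes that are not singletons. These nodes contain every $B_v$, so at most $n'/s$ vertices satisfy $b(v)\ge s$. Thus,
\[
\bp(M)\le\sum_{s=2}^{\Delta+1}\frac{n'}{s}\le n'\ln(\Delta+1).\qedhere
\]
\end{proof}

By part (b) of Lemma~\ref{lem:key} we have $n'\le3\abs M$, so this matching is indeed $3\ln(\Delta+1)$-stable.

To prove Lemma~\ref{lem:key}, we give each set $B$ of a hierarchy a non-negative integer $z(B)$. Intuitively, the port of $B$ has agreed to go $z(B)$ further steps down its list in order to find a partner outside $B$. For $u,v\in V$, define
\[
c(v)\coloneqq\sum_{B\in\cB:\ p(B)=v}z(B)\qquad\text{and}\qquad c(v,u)\coloneqq\sum_{B\in\cB:\ p(B)=v,\ u\notin B}z(B).
\]
Note that $c(v,u)\le c(v)$, with equality if $u$ and $v$ lie in different nodes.

\begin{definition}
An edge $uv$ is \emph{usable} if $r_v(u)\le c(v,u)$ and $r_u(v)\le c(u,v)$. It is \emph{bad} if both of these inequalities are strict. The pair $(\cB,z)$ is a \emph{state} if $\cB$ follows the port rule and
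\begin{enumerate}[(V1)]
\item no edge is bad,
\item $c(v)\le d(v)+1$ for every vertex $v$, and
\item every $B\in\cB$ with $\abs B>1$ has an odd number of children, and these can be ordered cyclically so that any two consecutive children are joined by a usable edge.
\end{enumerate}
\end{definition}

For example, the family of all singletons with $z=0$ is a state. We will use the following observations, which are immediate from the definitions.
\begin{enumerate}[(O1)]
\item Adding or deleting a set $B$ with $z(B)=0$ changes none of the values $c(v)$ and $c(v,u)$.
\item If $B$ is a node, then changing $z(B)$ affects $c(v,u)$ only if $v=p(B)$ and $u\notin B$. In particular, this has no effect on edges inside a node, and so it preserves (V3).
\end{enumerate}

Given a state, let $H$ be the multigraph whose vertices are the nodes and whose edges are the usable edges between different nodes. A node is \emph{exhausted} if it contains a vertex $v$ with $c(v)=d(v)+1$. A \emph{defect} of a matching $N$ of $H$ is a node that is neither exhausted nor covered by $N$. We first show that it suffices to remove all defects.

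\begin{lemma}\label{lem:nodefects}
Let $(\cB,z)$ be a state, and suppose that $H$ has a matching $N$ without defects. Then $G$ has a matching $M$ that satisfies (a) and (b) of Lemma~\ref{lem:key}.
\end{lemma}

\begin{proof}
We claim that for all $x\in B\in\cB$, the set $B\setminus\{x\}$ has a perfect matching of usable edges. This is trivial if $\abs B=1$. Otherwise, by (V3), we can pair up the children that do not contain $x$ by usable edges. Each child then has exactly one vertex that is either $x$ or an end of one of these edges, and we match its other vertices by induction.

For each node $B$, choose $x_B\in B$ as follows. If $B$ is covered by an edge of $N$, let $x_B$ be the end of that edge in $B$. Otherwise, choose $x_B$ with $c(x_B)=d(x_B)+1$. Let $M$ consist of $N$ and a perfect matching of usable edges in each set $B\setminus\{x_B\}$. This gives (b).

For (a), let $uv$ be a blocking pair of $M$. Since $uv$ is not bad, we may assume that $c(v,u)\le r_v(u)$. If $v$ is matched to $w$, then $vw$ is usable, and so $r_v(u)<r_v(w)\le c(v,w)\le c(v)$. If $v$ is unmatched, then $r_v(u)\le d(v)<c(v)$. In either case $c(v,u)<c(v)$, which means that some set with port $v$ contains $u$.
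\end{proof}

To remove a defect, we record the nodes to which it can be moved. An \emph{alternating tree} is a tree $T\subseteq H$ whose nodes are labelled \emph{outer} and \emph{inner} so that every edge of $T$ joins an outer node to an inner node, and every inner node has degree exactly two in $T$. If $W$ is any outer node, then $T-W$ has a perfect matching: root $T$ at $W$ and match each inner node to the unique node directly below it.

We would like to increase $z$ at outer nodes and decrease it at inner nodes. A decrease can make an edge unusable, and so it might destroy the tree. The next lemma will show that if no increase is possible, then we can rearrange the tree so that some decrease is harmless.

\begin{lemma}\label{lem:exchange}
Let $T$ be an alternating tree. Suppose that for every outer node $W$ we are given an edge $e_W$ of $H$ from $W$ to an inner node, and for every inner node $U$ we are given an edge $f_U$ of $T$ incident to $U$. If $e_W\neq f_U$ for all $W$ and $U$, then some alternating tree with the same outer and inner nodes as $T$ omits one of the edges $f_U$.
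\end{lemma}

\begin{proof}
Suppose that every alternating tree with these outer and inner nodes contains all edges $f_U$. Consider a walk that leaves each outer node $W$ along $e_W$ and each inner node $U$ along $f_U$. This walk never returns along the edge it has just used, so it eventually traverses a cycle $K$ of $H$, possibly consisting of two parallel edges. At each inner node $U$ of $K$, the two edges of $K$ are $f_U$ and some edge $e_W$.

Among all alternating trees with these outer and inner nodes, let $T'$ contain as many edges of $K$ as possible. Some edge of $K$ is missing from $T'$, and it must be an edge $e_W$. Let $U$ be its inner end, and let $g$ be the first edge of the path from $U$ to $W$ in $T'$. Then $T''\coloneqq T'-g+e_W$ is a tree in which every inner node still has degree two. By assumption $T''$ contains $f_U$, so $g\neq f_U$. As $g$ is incident to $U$ and $g\ne e_W$, it is not an edge of $K$. Thus, $T''$ contains more edges of $K$ than $T'$, a contradiction.
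\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Start with the family of all singletons, $z=0$, and $N=\varnothing$, so that there are $n$ defects. We show that if $N$ has a defect, then in polynomial time we can find a state and a matching with fewer defects. The result then follows from Lemma~\ref{lem:nodefects}, whose proof is constructive.

Let $T$ be the alternating tree that consists of one defect, labelled outer. We will modify the state, $T$, and $N$. At all times, $T$ will be an alternating tree, $N$ will be a matching of $H-V(T)$, and the nodes outside $T$ that are not covered by $N$ will be the same as at the start, with unchanged values of $c$ on their vertices. We repeatedly perform the first of the following steps that applies.

\begin{enumerate}[(S1)]
\item \emph{Finish.} If an outer node $W$ is exhausted, add a perfect matching of $T-W$ to $N$ and stop. If an edge of $H$ joins an outer node $W$ to an uncovered node outside $T$, add this edge and a perfect matching of $T-W$ to $N$ and stop. In both cases no node of $T$ is a defect, so the number of defects has decreased.

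\item \emph{Grow.} Suppose that an edge of $H$ joins an outer node to a node $U$ outside $T$. Since (S1) does not apply, $N$ contains an edge from $U$ to some node $W'$. Remove the latter edge from $N$, add both edges to $T$, and label $U$ inner and $W'$ outer.

\item \emph{Shrink.} Suppose that an edge of $H$ joins two outer nodes. Together with the path $P$ between them in $T$, it forms an odd cycle. Add the union $B$ of the nodes of $P$ to $\cB$, with $z(B)=0$ and with the port given by the rule. By (O1), this is a state. In $T$, contract $P$ to the outer node $B$. Every inner node of $P$ has both of its tree edges in $P$, so the result is an alternating tree.

\item \emph{Expand.} Suppose that an inner node $U$ satisfies $\abs U>1$ and $z(U)=0$. Delete $U$ from $\cB$, so that its children become nodes. By (O1), this is a state. The two edges of $T$ at $U$ now end in children $C$ and $C'$, which may be equal. The odd cycle given by (V3) contains a path of even length from $C$ to $C'$, of length zero if $C=C'$. Replace $U$ in $T$ by this path, and label its nodes alternately inner and outer, so that $C$ and $C'$ are inner. The other children, if there are any, form a path with an even number of nodes, and we add a perfect matching of that path to $N$.

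\item \emph{Increase.} Let $W$ be an outer node with port $v$. An \emph{obstacle} for $W$ is an edge $vu$ with $u\notin W$ such that
\[
r_v(u)=c(v)\qquad\text{and}\qquad r_u(v)<c(u).
\]
If some outer node $W$ has no obstacle, increase $z(W)$ by one. By (O2) and (V1), only an obstacle could have become bad, so (V1) still holds. So does (V2), as $W$ was not exhausted. All usable edges remain usable.

\item \emph{Decrease.} Suppose that none of the previous steps applies. Then every outer node $W$ has an obstacle $e_W$. This is an edge of $H$, and since (S1)--(S3) do not apply, it leads to an inner node. Also, every inner node $U$ has $z(U)\ge1$. If $\abs U>1$, this holds because (S4) does not apply. If $U=\{u\}$, then $u$ is incident to a usable edge, and so $z(U)=c(u)\ge1$.

For an inner node $U$ with port $u$, call an edge $ux$ of $H$ \emph{marginal} for $U$ if $r_u(x)=c(u)$. There is at most one such edge, and by (O2) it is the only edge that becomes unusable if we decrease $z(U)$ by one. No obstacle is marginal, because an obstacle satisfies a strict inequality at its inner end.

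If every inner node $U$ has a marginal edge $f_U$ in $T$, replace $T$ by the tree given by Lemma~\ref{lem:exchange}. In any case, there is now an inner node $U$ that has no marginal edge in $T$. Decrease $z(U)$ by one. This creates no bad edge, and all edges of $T$ and $N$ remain usable.
\end{enumerate}

It remains to bound the number of steps before (S1) is reached. Call a vertex \emph{outer} if it lies in an outer node. No step turns an outer vertex into a non-outer vertex. Both (S2) and (S3) create a new outer vertex, so together they occur at most $n$ times. Step (S4) deletes a set that is not a singleton. There are fewer than $n$ such sets at the start and only (S3) adds one, so (S4) occurs at most $2n$ times.

Finally, (S5) increases $c(v)$ for an outer vertex $v$, (S6) decreases $c(v)$ for a non-outer vertex $v$, and no other step changes these values. So, each $c(v)$ first decreases and then increases, while staying between $0$ and $d(v)+1$. Hence, these two steps occur at most $2\sum_v(d(v)+1)$ times. Every step takes polynomial time. For (S6), note that we can find the required tree by repeating the exchange from the proof of Lemma~\ref{lem:exchange} at most $\abs{E(K)}$ times.
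\end{proof}

\section{Spreading the blocking pairs}\label{sec:fair}

We next prove Theorems~\ref{thm:lottery} and~\ref{thm:delete}. By the minimax theorem, constructing the lottery amounts to finding a good matching for each weighting of the vertices. A port can lie in many blocking pairs, so we would like ports to have small weight. On the other hand, every change of port creates a new star. We balance these two effects by selecting a new port only when the size of a set passes a power of two.

\begin{lemma}\label{lem:weighted}
For every instance without isolated vertices and every $w\colon V\to\mathbb R_{\ge0}$, there is a matching $M$ with
\[
\sum_{v\in V}w(v)\bp_v(M)\le\sum_{v\in V}3w(v)\log_2(2d(v)).
\]
Moreover, the blocking pairs of $M$ are covered by $\floor{\log_2n}$ families of vertex-disjoint stars.
\end{lemma}

\begin{proof}
The \emph{class} of a set $B$ is $\floor{\log_2\abs B}$. Note that at most one child of $B$ has the same class as $B$. For $j\ge1$ and $v\in V$, define
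\[
g_j(v)\coloneqq\min\{d(v),2^{j+1}\}\cdot w(v)+\sum_{u:\ uv\in E,\ d(u)\le2^j}w(u).
\]
Consider the following port rule for a set $B$ of class $j\ge1$. If $B$ has a child of class $j$, return the port of that child. Otherwise, return a vertex of $B$ that minimises $g_j$. Let $M$ and $\cB$ be given by Lemma~\ref{lem:key}. If $B\in\cB$ has class $j\ge 1$, then its port minimises $g_j$ on some subset of $B$ of size at least $2^j$, and so
\begin{equation}\label{eq:average}
g_j(p(B))\le2^{-j}\sum_{v\in B}g_j(v).
\end{equation}
Let $\cB_j$ consist of the maximal sets among the sets of class $j$ in $\cB$. These are pairwise disjoint, and every set of class $j$ is contained in a set of $\cB_j$ with the same port. So, every blocking pair lies in the star of a set of $\cB_j$ for some $1\le j\le\log_2n$. This proves the second statement.

Give each edge $uv$ the weight $w(u)+w(v)$, so that $\sum_vw(v)\bp_v(M)$ is the total weight of the blocking pairs. The star of $B\in\cB_j$ has at most $\min\{d(p(B)),2^{j+1}\}$ edges, so its weight is at most
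\[
g_j(p(B))+\sum_{u\in B:\ d(u)>2^j}w(u).
\]
By \eqref{eq:average}, the stars of all sets of $\cB_j$ therefore have total weight at most
\begin{align*}
2^{-j}\sum_{v\in V}g_j(v)+\sum_{u:\ d(u)>2^j}w(u)
&=\sum_{v\in V}w(v)\left(\min\left\{\frac{d(v)}{2^j},2\right\}+\min\left\{\frac{d(v)}{2^j},1\right\}\right)\\
&\le\sum_{v\in V}3w(v)\min\left\{\frac{d(v)}{2^j},1\right\}.
\end{align*}
Finally, write $d(v)=2^{J+\theta}$ with $J$ a non-negative integer and $0\le\theta<1$. Then
\[
\sum_{j\ge1}\min\left\{\frac{d(v)}{2^j},1\right\}=J+2^\theta\le J+\theta+1=\log_2(2d(v)),
\]
and so summing over $j$ proves the first statement.
\end{proof}

Isolated vertices play no role in either theorem, so we may assume that there are none.

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Consider the finite zero-sum game in which one player selects a matching $M$, the other selects a vertex $v$, and the first player pays $\bp_v(M)-3\log_2(2d(v))$. By Lemma~\ref{lem:weighted}, for every probability distribution $w$ on the vertices there is a matching whose expected payment is at most zero. By the minimax theorem, there is a probability distribution on the matchings whose expected payment is at most zero for every vertex.
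\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Take the matching $M$ and the families of stars from Lemma~\ref{lem:weighted}, for any $w$. Assign each blocking pair to a star that contains it, and let its end that is not the centre of that star delete it. Every vertex deletes at most one edge for each family. No edge of $M$ is deleted, and $M$ is stable in the remaining instance.
\end{proof}

\section{Instances with many blocking pairs}\label{sec:lower}

We now prove the lower bounds, starting with Theorem~\ref{thm:lower}. The proof of the upper bound suggests that we need odd sets at $\Omega(\log n)$ different scales, each scale being responsible for $\Omega(n)$ blocking pairs. Like Glitzner and Manlove \cite{GM26}, we repeatedly split the vertices into three cyclically ordered blocks. In their construction, each vertex prefers its own block to all other vertices. In ours, it ranks the next block above its own block and the previous block below it. As a result, a vertex with a bad and distant partner tends to block with a constant fraction of the vertices that are closer to it.

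Formally, let $I_k$ be the following instance on the complete graph with vertex set $\Z_3^k$. For distinct $u$ and $v$, let $j$ be the largest index with $u_j\ne v_j$, and define the \emph{score}
\[
s_u(v)\coloneqq\begin{cases}j&\text{if }v_j=u_j+1,\\-j&\text{if }v_j=u_j-1.\end{cases}
\]
Note that $s_v(u)=-s_u(v)$. Each vertex $u$ ranks the others in decreasing order of $s_u$, breaking ties arbitrarily.

\begin{lemma}\label{lem:ternary}
Let $k\ge1$ and $n=3^k$. Then every matching $M$ of $I_k$ satisfies
\[
\bp(M)\ge\left(\frac{k+1}{81}-\frac12\right)n.
\]
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the score that $v$ gives to its partner, where $\sigma(v)\coloneqq-(k+1)$ if $v$ is unmatched. For $1\le i\le k+1$ and $0\le j\le k$, define
\[
N_i\coloneqq\abs{\{v:\sigma(v)=-i\}},\qquad X_j\coloneqq\sum_{i>j}N_i,\qquad\text{and}\qquad Z\coloneqq\sum_{j=0}^k3^jX_j.
\]
The two ends of an edge of $M$ have opposite values of $\sigma$, so at most $X_j$ vertices satisfy $\sigma(v)>j$.

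A \emph{$j$-block} is a maximal set of vertices that agree in all coordinates with index larger than $j$. Each of the $n/3^j$ such blocks has odd size, and so it contains a vertex $v$ with no partner in that block. This vertex satisfies $\abs{\sigma(v)}>j$. Hence $2X_j\ge n/3^j$, which gives
\begin{equation}\label{eq:parity}
Z\ge\frac{(k+1)n}{2}.
\end{equation}

We now bound $\bp(M)$ in terms of $Z$. Let $1\le j\le k$, let $A$ be a $(j-1)$-block, and let $A^-$ be the $(j-1)$-block obtained from $A$ by subtracting one from coordinate $j$. Both have size $t\coloneqq3^{j-1}$. Let
\[
x\coloneqq\abs{\{v\in A:\sigma(v)=-(j+1)\}}\qquad\text{and}\qquad h\coloneqq\abs{\{u\in A^-:\sigma(u)\ge j\}}.
\]
We find two kinds of blocking pairs.
\begin{enumerate}[(a)]
\item If $v\in A$ has $\sigma(v)=-(j+1)$ and $u\in A^-$ has $\sigma(u)<j$, then $uv$ is a blocking pair, since $s_u(v)=j$ and $s_v(u)=-j$. This gives $(t-h)x$ pairs.
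\item If $u,v\in A$ are distinct and $\sigma(u)=\sigma(v)=-(j+1)$, then $uv$ is a blocking pair, since all scores within $A$ are larger than $-j$. This gives $\binom x2$ pairs.
\end{enumerate}
No pair is counted twice as $j$ and $A$ vary. Indeed, if we name the ends of a counted pair so that $s_u(v)>0$, then $j=-\sigma(v)-1$ and $A$ is the $(j-1)$-block containing $v$.

Next, we claim that
\begin{equation}\label{eq:local}
(t-h)x+\binom x2\ge\frac29tx-\frac2{81}th-\frac x2.
\end{equation}
Both sides are affine functions of $h\in[0,t]$. For $h=0$ the inequality is clear, and for $h=t$ it is equivalent to $(x-2t/9)^2\ge0$. This proves the claim.

For fixed $j$, the values of $x$ sum to $N_{j+1}$ and the values of $h$ sum to at most $X_{j-1}$. So, if we write $S\coloneqq\sum_{j=1}^k3^{j-1}N_{j+1}$ and sum \eqref{eq:local} over all $j$ and $A$, we obtain
\[
\bp(M)\ge\frac29S-\frac2{81}Z-\frac12\sum_{i=2}^{k+1}N_i.
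\]
On the other hand, $Z=\sum_{i=1}^{k+1}N_i(3^i-1)/2\le N_1+9S/2$, and so $S\ge2(Z-N_1)/9$. Together with \eqref{eq:parity}, this yields
\[
\bp(M)\ge\frac2{81}Z-\frac4{81}N_1-\frac12\sum_{i=2}^{k+1}N_i\ge\frac2{81}Z-\frac n2\ge\left(\frac{k+1}{81}-\frac12\right)n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\coloneqq\floor{\log_3(\Delta+1)}$. If $k+1\ge81$, take $\floor{n/3^k}$ disjoint copies of $I_k$ and add isolated vertices. The copies cover at least $n/2$ vertices, so by Lemma~\ref{lem:ternary} every matching has at least $(k+1)n/324$ blocking pairs.

Otherwise, take $\floor{n/3}\ge n/5$ disjoint copies of the triangle $I_1$ and add isolated vertices. As $I_1$ has no stable matching, every matching has at least $n/5\ge(k+1)n/405$ blocking pairs. In both cases the maximum degree is at most $\Delta$, and the result follows since $(k+1)/405\ge\ln(\Delta+1)/(405\ln3)\ge\ln(\Delta+1)/450$.
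\end{proof}

It remains to prove Proposition~\ref{prop:minimax}. The upper bound is a standard maximum cut argument for which we claim no novelty (compare the approximation results in \cite{GM26}).

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
In a maximum cut of $G$, every vertex has at most $\floor{\Delta/2}$ neighbours on its own side. By the theorem of Gale and Shapley \cite{GS62}, the bipartite instance formed by the edges of the cut has a stable matching. In $G$, only edges outside the cut can block this matching, which proves the upper bound.

For the lower bound, let $q\coloneqq\floor{\Delta/2}$. Take the vertex set $Q\coloneqq\Z_{2q+1}$, where $i$ ranks the others in the order $i+1,i+2,\dots,i+2q$. If $\Delta$ is odd, add one more vertex that everybody ranks last. In any matching, some vertex of $Q$ has no partner in $Q$, and by symmetry we may assume that this is $0$. Then $0$ blocks with every other vertex of $Q$ that has no partner in $Q$. Moreover, if $a$ and $b$ are matched with $1\le a<b\le2q$, then $r_b(0)=2q+1-b<2q+1+a-b=r_b(a)$, and so $0$ blocks with $b$. Hence, $0$ blocks with at least half of the vertices $1,\dots,2q$.
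\end{proof}

\section{Open problems}\label{sec:open}

Let $f(n)$ be the largest number of blocking pairs that an instance with $n$ vertices can force. We have shown that $f(n)=\Theta(n\log n)$, but we did not optimise the constants, and both proofs lose something. The upper bound counts every edge of a star as a blocking pair, while the lower bound ignores many blocking pairs at the smaller scales.

\begin{problem}
Does $f(n)/(n\ln n)$ converge, and if so, what is its limit?
\end{problem}

Unlike our other upper bounds, Theorem~\ref{thm:delete} is stated in terms of the number of vertices only. By Theorem~\ref{thm:upper}, it is enough to delete $\ln(\Delta+1)$ edges per vertex on average, but our port rules do not prevent one vertex from being adjacent to the ports of many large sets that contain it.

\begin{problem}
Can every instance with maximum degree $\Delta$ be given a stable matching by letting each vertex delete $\cO(\log\Delta)$ of its incident edges?
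\end{problem}

\end{document}
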